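# Shock-free transonic flows of the multidimensional hydrodynamic model of semiconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study steady flows of the Euler–Poisson equations with momentum relaxation in any dimension $d\ge2$, without symmetry and without smallness of the current. For every relaxation time, every smooth shape and every smooth positive doping profile, we prove that a sufficiently large device carries a classical irrotational steady flow. The only assumption is that the velocity given by Ohm's law has a subsonic normal component on the contacts. Elsewhere the flow may cross the sound speed any number of times, in both directions. The solution is locally unique and structurally stable. In particular, every sufficiently enlarged smooth body admits shock-free flows with supersonic pockets, and these persist under all small smooth changes of its shape. Thus the structural instability found by Morawetz for a frictionless gas does not carry over to this model. For insulating boundaries we also show that entropy solutions within prescribed bounds converge exponentially to the smooth flow, which excludes steady shocks. The proof rests on a multiplier built from the relaxation term, which is coercive whatever the type of the equation.

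**Keywords:** Euler–Poisson equations, semiconductors, smooth transonic flow, supersonic pocket, equation of mixed type, structural stability.

**AMS Subject Classification:** 35M12, 35Q35, 35B35, 76H05.

## 1. Introduction

The hydrodynamic model [6] treats the electrons of a semiconductor as a charged gas that loses momentum to the lattice. We write it as

$$
\begin{cases}
\rho_t+\operatorname{div}(\rho u)=0,\\
(\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)=\dfrac1\varepsilon\Big(\rho E-\dfrac{\rho u}{\tau}\Big),\\
\varepsilon\operatorname{div}E=\rho-b(x),\qquad \operatorname{curl}E=0 .
\end{cases}\tag{1.1}
$$

The unknowns are the density $\rho$, the velocity $u$ and the electric field $E$. The doping profile $b$ is smooth and positive, and the relaxation time $\tau\in(0,\infty)$ is fixed and arbitrary. The pressure satisfies $p\in C^\infty(0,\infty)$ and $p'>0$. The flow is subsonic or supersonic according as $|u|$ is less or greater than the sound speed $c(\rho)=\sqrt{p'(\rho)}$.

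A dilation of $(t,x)$ turns (1.1) on $\Omega$ into the usual system, with $\varepsilon=1$, on $\varepsilon^{-1}\Omega$. So $1/\varepsilon$ is the size of the device. The velocity is not rescaled, and the Mach number remains of order one.

We consider connected domains $\Omega$ of two kinds, in dimension $d\ge2$. The boundary is smooth, possibly empty, with outer normal $n$.

* **(A)** $\Omega$ is an open subset of a flat torus $\mathbb T^d$. This includes all smooth bounded domains of $\mathbb R^d$. Each component of $\partial\Omega$ belongs either to the contacts $\Gamma_D$ or to the insulating walls $\Gamma_N$.
* **(B)** $\Omega\subset\mathbb R^d$ has compact complement, $\Gamma_N=\partial\Omega$, $\Gamma_D=\emptyset$, and $b$ is constant outside a ball.

Let $h$ be the enthalpy, defined by $h'(\rho)=p'(\rho)/\rho$. Steady irrotational flows satisfy

$$
\operatorname{div}(\rho u)=0,\qquad E=\frac u\tau+\varepsilon(u\cdot\nabla u+\nabla h),\qquad \varepsilon\operatorname{div}E=\rho-b,\qquad u=U+\nabla\varphi .\tag{1.2}
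$$

The given vector $U\in\mathbb R^d$ is the free stream in case (B). On a torus, $U/\tau$ is the applied field. As in the potential flow theory of [9, 25], the density and the velocity potential are prescribed on the contacts:

$$
\rho=b,\quad \varphi=\varphi_D\ \text{ on }\Gamma_D;\qquad u\cdot n=E\cdot n=0\ \text{ on }\Gamma_N.\tag{1.3}
$$

Here $\varphi_D$ is an arbitrary smooth function.

We eliminate the electric field. Write $\rho=R(h)$ and $a(h)=R'/R=c^{-2}$, so that $\operatorname{div}u=-a\,u\cdot\nabla h$. With summation over repeated indices,

$$
\operatorname{div}(u\cdot\nabla u)=\operatorname{div}(u\operatorname{div}u)+Q(\nabla u),\qquad Q(\nabla u)=\partial_iu_j\,\partial_ju_i-(\operatorname{div}u)^2 .
$$

Given the other equations in (1.2), Gauss's law is therefore equivalent to

$$
-\varepsilon^2\operatorname{div}(G\nabla h)+\varepsilon\beta\cdot\nabla h+R(h)-b=\varepsilon^2Q(\nabla u),\qquad G=I-a\,u\otimes u,\quad \beta=\frac{a u}{\tau}.\tag{1.4}
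$$

This equation is elliptic at subsonic points and hyperbolic at supersonic points. Let $\mathbf n$ be a smooth, compactly supported extension of $n$. Differentiating $u\cdot n=0$ along $u$, we see that $E\cdot n=0$ is equivalent to

$$
G\nabla h\cdot n=\kappa(u):=u_iu_j\,\partial_i\mathbf n_j\quad\text{on }\Gamma_N.\tag{1.5}
$$

Formally setting $\varepsilon=0$ gives $\rho=b$ and the *Ohmic flow* $u_0=U+\nabla\varphi_0$, determined by

$$
\operatorname{div}(bu_0)=0,\qquad \varphi_0=\varphi_D\ \text{on }\Gamma_D,\qquad u_0\cdot n=0\ \text{on }\Gamma_N,\qquad\nabla\varphi_0\in L^2(\Omega).\tag{1.6}
$$

By linear elliptic theory, $u_0$ exists, is unique, and $u_0-U\in H^k(\Omega)$ for all $k$.

Throughout, $\|\cdot\|$ is the norm of $L^2(\Omega)$, and

$$
Jf=(f,\varepsilon\nabla f),\qquad \mathcal G=\{\nabla\zeta\in L^2(\Omega):\ \zeta=0\text{ on }\Gamma_D\}.
$$

Gradients of functions in $C_c^\infty(\overline\Omega)$ that vanish on $\Gamma_D$ are dense in $\mathcal G$.

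**Definition 1.1.** A *regular solution* is a solution of (1.2)–(1.3) with $\inf\rho>0$ and $\rho-b,\ u-U\in H^2\cap W^{1,\infty}(\Omega)$.

**Definition 1.2.** Let $\Gamma_D=\emptyset$, $K>1$ and $P(\rho)=\rho h(\rho)-p(\rho)$. A *$K$-bounded entropy solution* is a triple $(\rho,u,E)$ such that:

* $K^{-1}\le\rho\le K$ and $|u|\le K$;
* $(\rho-b,\,u-U,\,E-U/\tau)$ is locally bounded in time with values in $L^2\times L^2\times\mathcal G$;
* (1.1) and the inequality
$$
\partial_t\big(\tfrac12\rho|u|^2+P\big)+\operatorname{div}\big((\tfrac12\rho|u|^2+\rho h)u\big)\le\varepsilon^{-1}\rho u\cdot(E-u/\tau)
$$
hold weakly, with test functions in $C^1_c((0,\infty)\times\overline\Omega)$.

For the momentum equation the test fields are tangent to $\partial\Omega$. Vorticity and shocks are allowed.

The subsonic theory in several dimensions is well developed. Degond and Markowich [9] solved the potential flow problem under a smallness condition that forces the flow to be subsonic. See also [21], and [25] for the quasi-neutral limit. For the system without relaxation, planar subsonic and supersonic flows are structurally stable [2, 1], and global uniqueness of subsonic flows was recently proved in [5].

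Much less is known about transonic flows. Gamba and Morawetz [12] considered the two-dimensional problem and obtained uniform bounds for a viscous approximation, but did not solve the inviscid equations. Stability of multidimensional transonic flows was described as essentially open in [2]. The later results known to us concern small perturbations of symmetric flows. The closest are those of Bae, Duan and Xie [3, 4], on two-dimensional perturbations of planar accelerating flows of the undamped system. Related results treat accelerating Euler flows with an external force [28] and spiral flows [29, 30]. None of them produces a supersonic pocket. Indeed, Morawetz [23] showed that for frictionless potential flow a smooth transonic flow past a profile is destroyed by suitable arbitrarily small changes of the profile.

This leaves the following problem. *Does the semiconductor model have transonic steady flows in general domains and for large data, and can shock-free supersonic pockets be stable?*

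The one-dimensional theory suggests an answer. Li, Mei, Zhang and Zhang [20, Theorem 1.1, Part 4] studied the isothermal system with constant subsonic doping and sonic boundary. For small $\tau$ they found infinitely many $C^1$ transitions from supersonic to subsonic flow, and no transonic shock. The reason is that strong friction makes the sonic point a node, which a whole family of trajectories enters with the same finite slope. See [27, 10] for further one-dimensional results and [7] for radial flows.

We use this idea. Equation (1.4) is the multidimensional form of the second order equation in [20], and friction dominates the velocity gradient when $\varepsilon\tau|\nabla u|$ is small. There is now no phase plane, and no symmetric solution to perturb. We replace the node by the multiplier $1+2\tau\varepsilon Y$, where $Y$ is the derivative along the Ohmic flow, modified near the contacts. The resulting estimate never refers to the sonic set. It answers both questions affirmatively for all sufficiently large devices.

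**Theorem 1.1 (Case of a general device).** *Assume that*

$$
|u_0\cdot n|<c(b)\quad\text{on }\Gamma_D,\tag{1.7}
$$

*which is no restriction if $\Gamma_D=\emptyset$. Let $m\ge2d+4$ be an integer. There are $\varepsilon_0,\delta_0,C>0$ such that the following hold for $0<\varepsilon\le\varepsilon_0$.*

1. *There is a regular solution $(\bar\rho,\bar u,\bar E)$ with $(\bar\rho-b,\bar u-u_0)\in H^{m+1}(\Omega)$ and*
$$
\|(\bar\rho-b,\bar u-u_0)\|\le C\varepsilon,\qquad \|J(\bar\rho-b,\bar u-u_0)\|_{L^\infty}\le C\varepsilon^{1/2}.\tag{1.8}
$$
2. *It is the only regular solution with $\|J(\rho-b,u-u_0)\|_{L^\infty}\le\delta_0$.*
3. *For some integer $l$, the same $\varepsilon_0,\delta_0,C$ serve for all smooth data $(\Omega,b,U,\varphi_D)$ in a $C^l$ neighbourhood of the given data. For fixed $\varepsilon$, the solution depends continuously on these data in $C^2_{\rm loc}$.*

In Part 3, domains are identified by diffeomorphisms close to the identity. In case (B), the perturbations of $\Omega$ and $b$ are confined to a fixed ball.

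**Corollary 1.1 (Flow past a body).** *In case (B), let $\partial\Omega\neq\emptyset$, let $b$ be constant, and fix the direction of $U$. There is $M_*\in(0,1)$ with the following property. If $M_*<|U|/c(b)<1$ and $\varepsilon$ is small, then the supersonic set of $(\bar\rho,\bar u)$ is bounded and meets the body. Each streamline on the body through a supersonic point is subsonic both earlier and later. These statements persist under all smooth perturbations of the body that are small in $C^l$.*

**Theorem 1.2 (Case of insulating boundary).** *Let $\Gamma_D=\emptyset$.*

1. *For each $K>1$ there are $\varepsilon_1,\mu,C>0$ such that, if $\varepsilon\le\varepsilon_1$, every $K$-bounded entropy solution satisfies*
$$
X(t)\le Ce^{-\mu(t-t')/\varepsilon}X(t')\quad\text{for a.e. }0<t'<t,
$$
*where $X=\|(\rho-\bar\rho,u-\bar u,E-\bar E)\|$. In particular, every steady $K$-bounded entropy solution equals $(\bar\rho,\bar u,\bar E)$ and has no shock.*
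2. *Suppose that $\partial\Omega=\emptyset$, that $s$ is an integer with $d/2+1<s\le m-d$, and that $\varepsilon$ is small. Let the initial data satisfy Gauss's law and $E-U/\tau\in\mathcal G$. If they are sufficiently close to $(\bar\rho,\bar u,\bar E)$ in $H^s$, then (1.1) has a global classical solution, which converges to $(\bar\rho,\bar u,\bar E)$ exponentially in $H^s$.*

**Remark 1.1.** By (1.8), the Mach number converges uniformly to $|u_0|/c(b)$, on which nothing is assumed beyond (1.7). Pockets in the interior of a device are exhibited in Section 2.4.

**Remark 1.2.** Time-asymptotic stability was known, for example, for subsonic states [14], for one-dimensional entropy solutions with insulating boundary [15], and for transonic flows in quasi-one-dimensional nozzles [24]. The states in Theorem 1.2 are multidimensional and may have any Mach number.

**Remark 1.3.** Several tools are borrowed. The multiplier method is that of Friedrichs [11], and our multiplier adapts the classical one for the damped wave equation. The role of first order terms in equations of mixed type was studied by Gu [13] and Kuz'min [18]. We regularize in the manner of Kohn and Nirenberg [17], and use conormal norms as in [22]. Section 3 combines the relative energy method [8, 19] with a compensating term in the spirit of [26].

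Section 2 proves Theorem 1.1 and Corollary 1.1. Section 3 proves Theorem 1.2, and Section 4 describes the limits of the results.

## 2. The case of a general device

Put $h_0=h(b)$ and

$$
a_0=a(h_0),\qquad q_0=R'(h_0),\qquad \beta_0=a_0u_0/\tau,\qquad G_0=I-a_0\,u_0\otimes u_0 .
$$

To see the mechanism, suppose first that these coefficients are constant. In the scaled frequency $\xi$, the linearization of the left side of (1.4) with respect to $h$ has the symbol

$$
q_0+|\xi|^2-a_0(u_0\cdot\xi)^2+i\,a_0(u_0\cdot\xi)/\tau .
$$

Its product with $1-2i\tau\,u_0\cdot\xi$ has real part $q_0+|\xi|^2+a_0(u_0\cdot\xi)^2$. This is positive at every Mach number. We now extend this observation to variable coefficients and domains with boundary.

In what follows, $0<\varepsilon\le1$, and $C,c_0$ denote positive constants independent of $\varepsilon$. Smooth coefficients are understood to have bounded derivatives of every order.

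### 2.1. Conormal estimates

Let $\varrho$ be smooth and positive in $\Omega$, equal to the distance from $\partial\Omega$ near $\partial\Omega$, and constant outside a compact set. Define

$$
Z_i=\partial_i-\mathbf n_i\partial_{\mathbf n},\qquad Z_{d+i}=\varrho\,\partial_i,\qquad 1\le i\le d,
$$

where $\partial_{\mathbf n}=\mathbf n\cdot\nabla$. These fields are tangent to $\partial\Omega$, and every smooth tangent field is a combination of them with smooth coefficients. We write $Z^\alpha$ for a product of $|\alpha|$ of them, in any order.

The flow of a tangent field $Z$ preserves $\Omega$ and $\Gamma_D$. Hence integration by parts along $Z$ produces no boundary term, and $Z^*=-Z-\operatorname{div}Z$. Set

$$
|f|_k^2=\sum_{|\alpha|\le k}\|Z^\alpha f\|^2,\qquad \|f\|_k=\sum_{j=0}^k\varepsilon^j|\nabla^jf|_{k-j},\qquad \|f\|_k^+=\|Jf\|_k,
$$

$$
V^k=\{w\in H^1(\Omega):\ w=0\text{ on }\Gamma_D,\ |Jw|_k<\infty\}.
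$$

Tangent fields map $V^{k+1}$ into $V^k$. Since $[Z,\varepsilon\partial_i]$ is a combination of the $\varepsilon\partial_j$, reordering derivatives gives uniformly equivalent norms. For fixed $\varepsilon$, the norms $\|\cdot\|_k$ and $\|\cdot\|_k^+$ are equivalent to those of $H^k$ and $H^{k+1}$. Also,

$$
\varepsilon|f|_{k+1}\le C\|f\|_k^+ .\tag{2.1}
$$

**Lemma 2.1.** *Let $m\ge 2d+4$.*

(i) *$\|f\|_{L^\infty}\le C\varepsilon^{-1/2}\|f\|_{d+1}$.*

(ii) *If $D^\mu,D^\nu$ are products of the fields $Z_j$ and $\varepsilon\partial_i$, with $|\mu|+|\nu|\le m$, then*
$$
\|D^\mu f\,D^\nu g\|\le C\varepsilon^{-1/2}\|f\|_m\|g\|_m .
$$
*Hence $\|fg\|_m\le C\varepsilon^{-1/2}\|f\|_m\|g\|_m$, and likewise for $\|\cdot\|_m^+$. If $\Psi(x,z)$ is smooth near $z=0$ and $\|z\|_m^+\le c_0\varepsilon^{1/2}$, then $\|\Psi(\cdot,z)-\Psi(\cdot,0)\|_m^+\le C\|z\|_m^+$.*

(iii) *If $A$ is a smooth matrix with $An\cdot n\ne0$ on $\partial\Omega$, then*
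$$
\|\nabla^2w\|_k\le C\big(\|\operatorname{div}(A\nabla w)\|_k+|\nabla w|_{k+1}\big).
$$
*The left side is finite whenever the right side is.*

*Proof.* (i) Away from the boundary this is Sobolev's inequality. In a boundary chart $(y',y_d)$, apply

$$
\sup_{y_d}|g|^2\le C\int\big(\varepsilon^{-1}|g|^2+\varepsilon|\partial_{y_d}g|^2\big)\,dy_d
$$

to $g(y_d)=f(\cdot,y_d)$, with values in $H^d_{y'}\subset L^\infty_{y'}$.

(ii) In each term of the product rule or the chain rule, every factor except possibly one carries at most $(m+1)/2\le m-d-1$ derivatives. Estimate these factors by (i), and the remaining one in $L^2$.

(iii) Modulo combinations of the operators $Z_j\partial_i$ and $\partial_i$ with smooth coefficients,

$$
\partial_i\partial_j\equiv\mathbf n_i\mathbf n_j\partial_{\mathbf n}^2,\qquad \operatorname{div}(A\nabla\,\cdot\,)\equiv(A\mathbf n\cdot\mathbf n)\partial_{\mathbf n}^2,\qquad\varrho\,\partial_{\mathbf n}^2\equiv0 .
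$$

Moreover $(A\mathbf n\cdot\mathbf n)^2+\varrho^2\ge c_0$. So $\nabla^2w$ is a combination of $\operatorname{div}(A\nabla w)$, $Z_j\nabla w$ and $\nabla w$. Differentiating this identity, we find that $N_j=\varepsilon^j|\nabla^{j+2}w|_{k-j}$ satisfies

$$
N_j\le C\Big(\|\operatorname{div}(A\nabla w)\|_k+|\nabla w|_{k+1}+\sum_{i<j}N_i\Big),\qquad0\le j\le k .
$$

Induction on $j$ gives the claim. ∎

**Lemma 2.2.** *Let $0\le k\le m$ and $F\in H^{k+1}$. The unique $v\in\mathcal G$ with $bv-F\perp\mathcal G$ satisfies $\|v\|_k^+\le C\|F\|_k^+$.*

*Proof.* By density we may take $F\in\bigcap_jH^j$. Then $v=\nabla\psi\in\bigcap_jH^j$ by elliptic regularity. Testing with $v$ gives $\|v\|\le C\|F\|$.

For $|\alpha|=j\ge1$, test with $\nabla\big((Z^\alpha)^*Z^\alpha\psi\big)$ and integrate by parts along the tangent fields. The leading term is $\int b|\nabla Z^\alpha\psi|^2$, and we obtain $|v|_j\le C(|F|_j+|v|_{j-1})$. Hence $|v|_j\le C|F|_j$ for $j\le k+1$.

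Since $\operatorname{div}(b\nabla\psi)=\operatorname{div}F$, Lemma 2.1(iii) and (2.1) give

$$
\|v\|_k^+\le C\big(|v|_k+\varepsilon\|\nabla v\|_k\big)\le C\big(|F|_k+\varepsilon|F|_{k+1}+\varepsilon\|\operatorname{div}F\|_k\big)\le C\|F\|_k^+ .\qquad∎
$$

### 2.2. The linear equation of mixed type

For a function $q$, a vector field $\beta$ and a symmetric matrix field $G$, put

$$
\mathcal A=\begin{pmatrix}q&\beta^T\\0&G\end{pmatrix},\qquad B(w,\zeta)=\int_\Omega\mathcal AJw\cdot J\zeta,\qquad \ell(\zeta)=\int_\Omega(f,F)\cdot J\zeta .
$$

Let $\mathcal A_0$ correspond to $(q_0,\beta_0,G_0)$. We seek $w\in V^0$ such that

$$
B(w,\zeta)=\ell(\zeta)\quad\text{for all }\zeta\in V^0.\tag{2.2}
$$

In the interior, this means

$$
-\varepsilon^2\operatorname{div}(G\nabla w)+\varepsilon\beta\cdot\nabla w+qw=f-\varepsilon\operatorname{div}F.\tag{2.3}
$$

**Theorem 2.1.** *Assume (1.7). There is $\eta>0$ such that the following holds for all small $\varepsilon$. If $\|\mathcal A-\mathcal A_0\|_m^+\le\eta\varepsilon^{1/2}$, $f\in H^m$ and $F\in H^{m+1}$, then (2.2) has a unique solution $w\in V^0\cap H^{m+1}$, and*

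$$
\|w\|_m^+\le C\big(\|f\|_m+\|F\|_m^+\big).\tag{2.4}
$$

We first construct the multiplier. Let $0\le\chi\le1$ be smooth, equal to $1$ on $\Gamma_D$, and supported in a thin collar of $\Gamma_D$. Set

$$
N=\chi\,(u_0\cdot\mathbf n)\,\mathbf n,\qquad Y=u_0-N,\qquad M=1+2\tau\varepsilon\,Y,
$$

where the vector field $Y$ is identified with $Y\cdot\nabla$. The field $Y$ is tangent to the whole boundary. By (1.7), the collar can be chosen so that $a_0|N|^2\le1-\gamma$ for some $\gamma>0$. Substituting $u_0=Y+N$ gives the key inequality

$$
G_0\xi\cdot\xi+2\tau(\beta_0\cdot\xi)(Y\cdot\xi)=|\xi|^2+a_0(Y\cdot\xi)^2-a_0(N\cdot\xi)^2\ge\gamma|\xi|^2 .\tag{2.5}
$$

We also have $G_0n\cdot n\ge\gamma$ on $\partial\Omega$.

**Lemma 2.3.** *Let $\mathcal A$ be Lipschitz, and suppose that*

$$
\|\mathcal A-\mathcal A_0\|_{L^\infty}+\varepsilon\sum_j\|Z_j\mathcal A\|_{L^\infty}\le\delta .\tag{2.6}
$$

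*If $\delta+\varepsilon$ is small, then $B(w,Mw)\ge c_0\|Jw\|^2$ for all $w\in V^1$. Every solution $w\in V^1$ of (2.2) satisfies*

$$
\|w\|_0^+\le C\big(\|f\|+\|F\|_0^+\big).\tag{2.7}
$$

*Proof.* We have $w=0$ on $\Gamma_D$ and $\beta_0\cdot n=0$ on $\Gamma_N$. Therefore

$$
\varepsilon\int(\beta\cdot\nabla w)w=-\frac\varepsilon2\int w^2\operatorname{div}\beta_0+O(\delta)\|Jw\|^2 .
$$

Next, by the symmetry of $G$,

$$
2qw\,Yw=Y(qw^2)-(Yq)w^2,
$$

$$
2G\nabla w\cdot\nabla(Yw)=Y(G\nabla w\cdot\nabla w)-(YG)\nabla w\cdot\nabla w+2(G\nabla w)_i\,\partial_iY_j\,\partial_jw .
$$

Integrating by parts along $Y$ and using (2.6), we see that these two terms contribute $O(\delta+\varepsilon)\|Jw\|^2$ to $2\tau\varepsilon B(w,Yw)$. Consequently

$$
B(w,Mw)=\int q_0w^2+\varepsilon^2\int\big(G_0\nabla w\cdot\nabla w+2\tau(\beta_0\cdot\nabla w)Yw\big)+O(\delta+\varepsilon)\|Jw\|^2 .
$$

The first claim follows from (2.5) and $\inf q_0>0$.

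Finally, $\|Mw\|\le C\|Jw\|$. One integration by parts along $Y$ in the term containing $F$ gives

$$
|\ell(Mw)|\le C\big(\|f\|+\|F\|+\varepsilon\|YF\|\big)\|Jw\| .
$$

This proves (2.7). ∎

For higher derivatives, introduce the operator $T_k$ and the inner product of $V^1$:

$$
T_k=\sum_{|\alpha|\le k}(Z^\alpha)^*Z^\alpha,\qquad \langle w,\zeta\rangle=\sum_{|\nu|\le1}\int Z^\nu Jw\cdot Z^\nu J\zeta .
$$

The commutators will be bounded by

$$
\mathcal R_k=\sum_{|\nu|\le k-1}\Big(\sum_{|\mu|\le k-|\nu|}\big\|\,|Z^\mu\mathcal A|\,|Z^\nu Jw|\,\big\|+\varepsilon\!\!\sum_{|\mu|\le k+1-|\nu|}\!\!\big\|\,|Z^\mu\mathcal A|\,|Z^\nu Jw|\,\big\|\Big).
$$

**Lemma 2.4.** *Let $k\ge1$ and $w\in V^{2k+1}$. Let $\mathcal A$ be smooth and satisfy (2.6), with $\delta+\varepsilon$ small depending on $k$. Then, with constants independent of $\mathcal A$,*

$$
\begin{aligned}
B(w,MT_kw)&\ge c_0|Jw|_k^2-C\mathcal R_k|Jw|_k,\\
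|\ell(MT_kw)|&\le C\big(\|f\|_k+\|F\|_k^+\big)|Jw|_k,\\
\langle w,T_kw\rangle&\ge-C|Jw|_k^2 .
\end{aligned}
$$

*Proof.* Let $\mathcal P_j$ denote any matrix operator $\sum_{|\nu|\le j}c_\nu Z^\nu$ whose coefficients are smooth uniformly in $\varepsilon$, and put $\mathcal P_{-1}=0$. For a tangent field $Z$ we have $JZ=(Z+\mathcal P_0)J$ and $JZ^*=(Z^*+\mathcal P_0)J$. Thus $JM=\mathcal MJ$, where $\mathcal M=1+2\tau\varepsilon(Y+\mathcal P_0)$.

Fix $|\alpha|=j\le k$ and put $\phi=Z^\alpha w$. Integration by parts gives

$$
B(w,M(Z^\alpha)^*\phi)=\int(\mathcal M^*Z^\alpha+\mathcal P_{j-1}+\varepsilon\mathcal P_j)(\mathcal AJw)\cdot J\phi,
$$

$$
B(\phi,M\phi)=\int\mathcal M^*\big(\mathcal A(Z^\alpha+\mathcal P_{j-1})Jw\big)\cdot J\phi .
$$

The difference is the integral of $J\phi$ against

$$
\mathcal M^*\big(([Z^\alpha,\mathcal A]-\mathcal A\mathcal P_{j-1})Jw\big)+(\mathcal P_{j-1}+\varepsilon\mathcal P_j)(\mathcal AJw).
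$$

No term here has more than $k$ derivatives on $Jw$. Those with exactly $k$ carry a factor $\varepsilon\mathcal A$ or $\varepsilon Z_i\mathcal A$, so their norms are at most $C(\delta+\varepsilon)|Jw|_k$. All other terms are bounded by $C\mathcal R_k$. Apply Lemma 2.3 to $\phi$ and sum over $\alpha$. This proves the first inequality.

The function $\varepsilon Y\phi$ is a combination of components of $J\phi$. Hence

$$
M(Z^\alpha)^*\phi=\mathcal P_kJ\phi,\qquad JM(Z^\alpha)^*\phi=(\mathcal P_k+\varepsilon\mathcal P_{k+1})J\phi .
$$

Move the first operator onto $f$ and the second onto $F$, and use (2.1). This gives the second inequality.

The same commutations give $\langle w,T_kw\rangle\ge|Jw|_{k+1}^2-C|Jw|_k|Jw|_{k+1}$, which implies the third. ∎

*Proof of Theorem 2.1.* By Lemma 2.1(i), condition (2.6) holds with $\delta=C(\eta+\varepsilon)$. Take $\eta$ and $\varepsilon$ so small that Lemmas 2.3 and 2.4 apply for all $k\le2m+1$. Uniqueness follows from (2.7). In Steps 1–3 we assume that $\mathcal A$ is smooth and that $f,F\in\bigcap_jH^j$.

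*Step 1. Regularization.* For $\sigma>0$, consider the problem

$$
B(w_\sigma,M\zeta)+\sigma\langle w_\sigma,\zeta\rangle=\ell(M\zeta)\quad\text{for all }\zeta\in V^1.\tag{2.8}
$$

The form on the left is bounded on $V^1$, and it is coercive by Lemma 2.3. The Lax–Milgram theorem gives a solution $w_\sigma\in V^1$. As in (2.7), $\|Jw_\sigma\|$ is bounded independently of $\sigma$.

We claim that $w_\sigma\in V^k$ for every $k$. The form in (2.8) is a sum of terms $\int c\,Z^\mu Jw\cdot Z^\nu J\zeta$, with $|\mu|,|\nu|\le1$ and smooth matrices $c$. The flow of $Z_j$ at time $t$ preserves $V^1$ and this class of forms. It changes the coefficients by $O(t)$ in $L^\infty$, and the data by $O(t)$ in $L^2$. Coercivity therefore bounds the difference quotients of $w_\sigma$ along this flow in $V^1$, so $Z_jw_\sigma\in V^1$. This function solves a problem of the same kind, whose data are conormal derivatives of the previous data and of $Jw_\sigma$. Iteration proves the claim.

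We may now take $\zeta=T_kw_\sigma$ in (2.8). For small $\sigma$, Lemma 2.4 yields

$$
|Jw_\sigma|_k\le C\big(\|f\|_k+\|F\|_k^++\mathcal R_k\big),\qquad1\le k\le2m+1.\tag{2.9}
$$

Since $\mathcal R_k\le C(\mathcal A)|Jw_\sigma|_{k-1}$, the family $w_\sigma$ is bounded in $V^{2m+1}$. A weak limit $w\in V^{2m+1}$ as $\sigma\to0$ satisfies $B(w,M\zeta)=\ell(M\zeta)$ for all $\zeta\in V^1$.

*Step 2. Removal of the multiplier.* Let $\Theta_t$ be the flow of $Y$, and let $\phi\in C_c^\infty(\overline\Omega)$ vanish on $\Gamma_D$. We have $\|\phi\circ\Theta_t\|_{H^2}\le Ce^{C|t|}\|\phi\|_{H^2}$. So for small $\varepsilon$ the function

$$
\zeta=\int_0^\infty e^{-t}\,\phi\circ\Theta_{-2\tau\varepsilon t}\,dt
$$

belongs to $H^2\cap V^0\subset V^1$, and it satisfies $M\zeta=\phi$. Hence $MV^1$ is dense in $V^0$, and $w$ solves (2.2).

Since $Gn\cdot n>0$ on $\partial\Omega$, repeated use of (2.3) and Lemma 2.1(iii) shows that $w\in H^{m+1}$.

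*Step 3. The uniform estimate.* Put

$$
\mathcal A_1=\mathcal A-\mathcal A_0,\qquad \mathcal S=\|f\|_m+\|F\|_m^++\eta\|w\|_m^+ .
$$

Testing (2.2) with $MT_kw$ gives (2.9) for $w$ itself, for $k\le m$. The contribution of $\mathcal A_0$ to $\mathcal R_k$ is at most $C|Jw|_{k-1}$.

For $|\mu|\ge1$, the expression $\varepsilon Z^\mu\mathcal A_1$ is a combination of conormal derivatives of $\varepsilon\nabla\mathcal A_1$ of order at most $|\mu|-1$. By Lemma 2.1(ii), the contribution of $\mathcal A_1$ is therefore at most

$$
C\varepsilon^{-1/2}\|\mathcal A_1\|_m^+\|w\|_m^+\le C\eta\|w\|_m^+ .
$$

Induction on $k$, starting from (2.7), gives $|Jw|_m\le C\mathcal S$.

In (2.3), move all terms containing $\mathcal A_1$ to the right. Lemma 2.1(ii) then gives

$$
\|\varepsilon^2\operatorname{div}(G_0\nabla w)\|_{k-1}\le C\big(\|w\|_{k-1}^++\mathcal S\big),\qquad1\le k\le m .
$$

By Lemma 2.1(iii) with $A=G_0$,

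$$
\|w\|_k^+\le C\big(|Jw|_k+\|w\|_{k-1}^++\varepsilon^2\|\nabla^2w\|_{k-1}\big)\le C\big(\|w\|_{k-1}^++\mathcal S\big).
$$

Thus $\|w\|_m^+\le C\mathcal S$, and (2.4) follows when $\eta$ is small.

*Step 4. General coefficients.* Halve $\eta$, and approximate $\mathcal A-\mathcal A_0$, $f$ and $F$ by smooth functions in $H^{m+1}$, $H^m$ and $H^{m+1}$ respectively. By (2.4), the corresponding solutions have a weak limit in $H^{m+1}$. It solves (2.2) and satisfies (2.4). ∎

### 2.3. Unique steady solution

Given a pair $z=(\tilde w,\tilde v)$, put $h=h_0+\tilde w$ and $u=u_0+\tilde v$. Define $G$ and $\beta$ by (1.4), and set

$$
q=\int_0^1R'(h_0+t\tilde w)\,dt,
$$

$$
f=Q(\varepsilon\nabla u)+\varepsilon^2\operatorname{div}(\kappa(u)\mathbf n)-\varepsilon\beta\cdot\nabla h_0,\qquad F=\varepsilon\big(\kappa(u)\mathbf n-G\nabla h_0\big).
$$

We denote these coefficients and data by $\mathcal A[z]$, $f[z]$ and $F[z]$. Let $w$ solve the corresponding problem (2.2). Then let $v\in\mathcal G$ be determined by

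$$
bv+\big(R(h_0+w)-b\big)u\perp\mathcal G.\tag{2.10}
$$

We write $\mathcal Tz=(w,v)$.

Suppose that $\mathcal Tz=z$. By (1.6), relation (2.10) is the weak form of $\operatorname{div}(\rho u)=0$ with $u\cdot n=0$ on $\Gamma_N$. Furthermore, $qw=R(h)-b$, and

$$
\int_{\Gamma_N}\kappa(u)\zeta=\int_\Omega\operatorname{div}\big(\kappa(u)\mathbf n\,\zeta\big)\qquad(\zeta\in V^0).
$$

So (2.2) is the weak form of (1.4)–(1.5), with $h=h_0$ on $\Gamma_D$. Hence pairs in $H^2\cap W^{1,\infty}$, small in $L^\infty$, that satisfy the fixed point relations correspond exactly to regular solutions near $(b,u_0)$.

*Proof of Theorem 1.1.*

*Step 1. An invariant set.* Let $\mathcal X=\{z\in H^{m+1}:\|z\|_m^+\le\Lambda\varepsilon\}$, where $\Lambda$ is to be chosen and $\Lambda\varepsilon^{1/2}$ is small. For $z\in\mathcal X$, Lemma 2.1(ii) gives

$$
\|\mathcal A[z]-\mathcal A_0\|_m^+\le C\Lambda\varepsilon\le\eta\varepsilon^{1/2},
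$$

$$
\|f[z]\|_m+\|F[z]\|_m^+\le C\big(\varepsilon+\varepsilon\|z\|_m^++\varepsilon^{-1/2}(\|z\|_m^+)^2\big).
$$

In case (B) we use here that $\nabla h_0$ and $\mathbf n$ have compact support, and that $\nabla u_0\in H^m$. Theorem 2.1 bounds $w$, and Lemmas 2.1(ii) and 2.2 then give $\|v\|_m^+\le C\|w\|_m^+$. Therefore

$$
\|\mathcal Tz\|_m^+\le C_1\big(\varepsilon+\Lambda\varepsilon^2+\Lambda^2\varepsilon^{3/2}\big),
$$

with $C_1$ independent of $\Lambda$. Take $\Lambda=2C_1$. Then $\mathcal T\mathcal X\subset\mathcal X$ for small $\varepsilon$.

*Step 2. Differences.* Let $z_1,z_2\in H^2\cap W^{1,\infty}$, and let $(w_i,v_i)\in H^2$ satisfy (2.2) and (2.10) with input $z_i$. Suppose that

$$
|Jz_1|+|Jz_2|+|Jw_1|+|Jw_2|+\varepsilon^2|\nabla^2w_2|\le\delta\quad\text{in }\Omega,\tag{2.11}
$$

with $\delta$ small. The difference $w_1-w_2$ solves (2.2) with coefficient $\mathcal A[z_1]$ and data

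$$
(\hat f,\hat F)=\big(f[z_1]-f[z_2],\,F[z_1]-F[z_2]\big)-\big(\mathcal A[z_1]-\mathcal A[z_2]\big)Jw_2 .
$$

The explicit formulas and (2.11) give

$$
\|\hat f\|+\|\hat F\|_0^+\le C(\delta+\varepsilon)\|z_1-z_2\|_0^+ .
$$

Also, $\mathcal A[z_1]$ satisfies (2.6) with $C(\delta+\varepsilon)$ in place of $\delta$. By (2.7),

$$
\|w_1-w_2\|_0^+\le C(\delta+\varepsilon)\|z_1-z_2\|_0^+ .
$$

Subtracting the two relations (2.10) and applying Lemma 2.2 with $k=0$, we get

$$
\|v_1-v_2\|_0^+\le C\|w_1-w_2\|_0^++C\delta\|z_1-z_2\|_0^+ .
$$

Thus, when $\delta+\varepsilon$ is small,

$$
\|(w_1,v_1)-(w_2,v_2)\|_0^+\le\tfrac12\|z_1-z_2\|_0^+ .\tag{2.12}
$$

*Step 3. Existence and uniqueness.* For $z_1,z_2\in\mathcal X$, Lemma 2.1(i) gives (2.11) with $\delta=C\varepsilon^{1/2}$. The set $\mathcal X$ is complete in the norm $\|\cdot\|_0^+$, by weak compactness in $H^{m+1}$. Hence $\mathcal T$ has a fixed point $\bar z\in\mathcal X$. Lemma 2.1 gives (1.8), which proves Part 1.

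For Part 2, let $z_1$ correspond to another regular solution, and take $z_2=\bar z$. Condition (2.11) requires second derivatives only of $\bar z$, so it holds with $\delta=C(\delta_0+\varepsilon^{1/2})$. Then (2.12) forces $z_1=\bar z$.

*Step 4. Structural stability.* All constants above depend only on $d,m,\tau,p$ and the following quantities:

* the lower bound of $b$ and the margin in (1.7);
* bounds for finitely many derivatives of the boundary charts and of $b$;
* $|U|$ and finitely many Sobolev norms of $u_0-U$.

By elliptic theory for (1.6), these are uniformly controlled in a small $C^l$ neighbourhood of the data, if $l$ is large.

Now fix $\varepsilon$, and let a sequence of data in this neighbourhood converge. The perturbations $\bar z$, pulled back to the limit domain, are bounded in $H^{m+1}$. Every subsequence therefore has a further subsequence converging in $C^2_{\rm loc}$ to a regular solution that satisfies (1.8). Part 2 identifies this limit, and Part 3 follows. ∎

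### 2.4. Supersonic pockets

*Proof of Corollary 1.1.* Here $\varphi_0$ is harmonic with zero net flux through the body, so $\nabla\varphi_0=O(|x|^{-d})$. Consider the harmonic function $U\cdot\nabla\varphi_0$.

It is not identically zero. Otherwise $\nabla\varphi_0$ would be constant along lines parallel to $U$. It would then vanish near infinity, and hence everywhere by analyticity, contradicting $u_0\cdot n=0$.

A nonzero harmonic function of one sign cannot be $O(|x|^{-d})$, by comparison with $|x|^{2-d}$. So $U\cdot\nabla\varphi_0>0$ somewhere, and $|u_0|>|U|$ there. Since $|u_0|^2$ is subharmonic and tends to $|U|^2$ at infinity,

$$
M_*:=|U|\big/\max_{\partial\Omega}|u_0|<1 .
$$

By linearity, $M_*$ does not depend on $|U|$.

If $|U|>M_*c(b)$, then (1.8) shows that the body has supersonic points for small $\varepsilon$. If also $|U|<c(b)$, the supersonic set is bounded, because $(\bar\rho,\bar u)\to(b,U)$ at infinity.

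A streamline that starts on $\partial\Omega$ stays there. Along it, the bounded function $U\cdot x+\bar\varphi$ has time derivative $|\bar u|^2$. The speed therefore takes arbitrarily small values in both time directions.

Persistence follows from Part 3 of Theorem 1.1 and the continuous dependence of $u_0$ on the body. ∎

**Example 2.1 (Interior pockets).** Take $p(\rho)=\rho$, so that $c=1$, and $U=(U_1,0,\dots,0)$ with $0<U_1<1$. Choose $\phi\in C_c^\infty(\mathbb R^d)$ with small support, odd in $x_1$, such that

$$
\partial_1\phi>-U_1\ \text{ everywhere},\qquad \partial_1\phi(0)>1-U_1 .
$$

Put $u_0=U+\nabla\phi$, and solve $u_0\cdot\nabla\ln b=-\Delta\phi$ with $b=1$ upstream. The streamlines are even graphs over the $x_1$ axis. Along them, $d\ln b/dx_1$ is odd in $x_1$. So $b-1$ has compact support.

Thus $u_0$ is the Ohmic flow for this doping profile on $\mathbb R^d$ and on $\mathbb T^d$. It is also the Ohmic flow on $(-1,1)\times\mathbb T^{d-1}$, with two contacts and $\varphi_D=0$, and there (1.7) holds. By (1.8), for small $\varepsilon$ the solution is supersonic near the origin and subsonic outside the support of $\phi$.

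## 3. The case of insulating boundary

Let $\Gamma_D=\emptyset$, and write

$$
r=\rho-\bar\rho,\qquad v=u-\bar u,\qquad e=E-\bar E,\qquad \bar h=h(\bar\rho).
$$

By (1.2), $\bar E-U/\tau\in\mathcal G$, so $e\in\mathcal G$. By (1.8),

$$
\varepsilon\|\nabla(\bar h,\bar u)\|_{L^\infty}\le C\varepsilon^{1/2}.\tag{3.1}
$$

This inequality says that friction dominates the gradient of the steady flow.

### 3.1. Decay of entropy solutions and non-existence of shocks

*Proof of Part 1 of Theorem 1.2.* Constants may now depend on $K$. Time derivatives are taken in the sense of distributions.

*Step 1. The electric field.* The gradient field $e$ satisfies $\varepsilon\operatorname{div}e=r$ and $e\cdot n=0$. By $H^2$ regularity for the Neumann problem, $\|\varepsilon\nabla e\|\le CX$.

Let $\Pi$ be the orthogonal projection of $L^2$ onto $\mathcal G$. The continuity equation gives

$$
\varepsilon e_t=-\Pi(\rho v+r\bar u),\qquad\text{hence}\qquad\|\varepsilon e_t\|\le CX.\tag{3.2}
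$$

Using $\operatorname{curl}e=0$ and $e\cdot n=\bar u\cdot n=0$, we obtain

$$
\frac d{dt}\frac{\|e\|^2}2+\frac1\varepsilon\int\rho v\cdot e=-\int(\bar u\cdot e)\operatorname{div}e=\int\Big(e\otimes e:\nabla\bar u-\frac{|e|^2}2\operatorname{div}\bar u\Big).\tag{3.3}
$$

*Step 2. Relative energy.* For a function $g$, write $g(\rho|\bar\rho)=g(\rho)-g(\bar\rho)-g'(\bar\rho)r$. Put

$$
\omega=\tfrac12\rho|v|^2+P(\rho|\bar\rho).
$$

Take the energy inequality, subtract the momentum equation multiplied by $\bar u$, and add the continuity equation multiplied by $\frac12|\bar u|^2-\bar h$. These operations are admissible, because $(\bar\rho,\bar u)$ is $C^1$ and $\bar u$ is tangent to the boundary. With (1.2), the result is

$$
\omega_t+\operatorname{div}\big(\omega u+(p(\rho)-p(\bar\rho))v\big)\le-\rho v\otimes v:\nabla\bar u-p(\rho|\bar\rho)\operatorname{div}\bar u+\frac{\rho v}\varepsilon\cdot\Big(e-\frac v\tau\Big).
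$$

This holds for test functions that need not vanish on $\partial\Omega$. The flux is $O(r^2+|v|^2)$, so we may integrate over $\Omega$, using a cutoff in case (B).

The quantity $\mathcal E_0=\int\omega+\frac12\|e\|^2$ is comparable to $X^2$. Adding (3.3) and using (3.1), we find

$$
\varepsilon\mathcal E_0'\le-\frac{\|v\|^2}{\tau K}+C\varepsilon^{1/2}X^2.\tag{3.4}
$$

*Step 3. Dissipation of the density and the field.* The relative momentum equation is

$$
(\rho v)_t+\operatorname{div}(\rho v\otimes u)+\nabla\big(p(\rho)-p(\bar\rho)\big)=r\nabla\bar h-\rho v\cdot\nabla\bar u+\frac\rho\varepsilon\Big(e-\frac v\tau\Big).
$$

By Step 1, $e$ is a tangent $H^1$ field with $e_t\in L^2$. It is therefore an admissible test field, after mollification in time. For $\mathcal I_0=\int\rho v\cdot e$ we get

$$
\begin{aligned}
\varepsilon\mathcal I_0'={}&\int\big(p(\rho)-p(\bar\rho)\big)r+\int\rho|e|^2\\
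&+\int\rho v\cdot\Big(\varepsilon e_t+\varepsilon\,u\cdot\nabla e-\frac e\tau\Big)+\varepsilon\int(r\nabla\bar h-\rho v\cdot\nabla\bar u)\cdot e .
\end{aligned}
$$

The first line is at least $c_0(\|r\|^2+\|e\|^2)$. By Step 1 and (3.1), the second line is bounded in absolute value by $C\|v\|X+C\varepsilon^{1/2}X^2$. Hence, for small $\varepsilon$,

$$
\varepsilon\mathcal I_0'\ge c_0X^2-C\|v\|^2 .
$$

Choose $\theta>0$ small, and then $\varepsilon_1$ small. By (3.4), the functional $\mathcal H=\mathcal E_0-\theta\mathcal I_0$ satisfies

$$
c_0X^2\le\mathcal H\le CX^2,\qquad\varepsilon\mathcal H'\le-c_0X^2 .\tag{3.5}
$$

This proves the decay estimate. For a steady solution $\mathcal H'=0$, so $X=0$. ∎

### 3.2. Global classical solutions

*Proof of Part 2 of Theorem 1.2.* Put $w=h-\bar h$, $W=(w,v)$, $\bar a=a(\bar h)$ and $D_t=\partial_t+u\cdot\nabla$. Then

$$
\begin{cases}
D_tw+a^{-1}\operatorname{div}v=-(u-a^{-1}\bar a\bar u)\cdot\nabla\bar h,\\[1mm]
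D_tv+\nabla w+\dfrac v{\varepsilon\tau}=\dfrac e\varepsilon-v\cdot\nabla\bar u .
\end{cases}\tag{3.6}
$$

Together with (3.2), this is a symmetrizable hyperbolic system whose nonlocal term is locally Lipschitz on $H^s$. Since $s\le m-d$, the steady state has bounded derivatives up to order $s+1$. By the standard theory for $s>d/2+1$ [16], there is a local $H^s$ solution, which continues as long as its $H^s$ norm stays small. Equation (3.2) preserves Gauss's law and the condition $e\in\mathcal G$.

Suppose that $\|(W,e)\|_{H^s}\le\delta$ on some time interval. For small $\delta$, the solution is $K$-bounded with $K$ depending only on the data, so (3.5) applies. Let $C_\varepsilon$ denote constants that may depend on $\varepsilon$, and set

$$
X_s=\|\nabla^sW\|,\qquad X_{s-1}=\|W\|_{H^{s-1}},
$$

$$
\mathcal E_s=\frac12\int\big(a|\nabla^sw|^2+|\nabla^sv|^2\big),\qquad\mathcal I_s=\int\nabla^{s-1}v\cdot\nabla^{s-1}\nabla w .
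$$

Apply $\nabla^s$ to (3.6). The linear commutator and source terms containing $\nabla^sW$ have coefficients bounded by $C\|\nabla(\bar h,\bar u)\|_{L^\infty}\le C\varepsilon^{-1/2}$. The other linear terms are bounded by $C_\varepsilon X_{s-1}$; this includes the electric term, since $\|\nabla^se\|\le C_\varepsilon\|w\|_{H^{s-1}}$. The nonlinear commutator and source terms are bounded by $C_\varepsilon\|W\|_{H^s}^2$. The symmetric energy estimate therefore gives

$$
\mathcal E_s'+\frac{\|\nabla^sv\|^2}{\varepsilon\tau}\le\big(C\varepsilon^{-1/2}+C_\varepsilon\delta\big)X_s^2+C_\varepsilon X_sX_{s-1}.
$$

Next apply $\nabla^{s-1}$ to (3.6). Up to terms of norm $C_\varepsilon X_{s-1}$,

$$
\partial_t\nabla^{s-1}v=-\nabla^{s-1}\nabla w-u\cdot\nabla\nabla^{s-1}v,
$$

$$
\partial_t\nabla^{s-1}w=-u\cdot\nabla\nabla^{s-1}w-a^{-1}\nabla^{s-1}\operatorname{div}v .
$$

After one integration by parts, these yield

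$$
\mathcal I_s'\le-\tfrac12\|\nabla^sw\|^2+C\|\nabla^sv\|^2+C_\varepsilon X_sX_{s-1}.
$$

Choose $\theta$ small independently of $\varepsilon$, then $\varepsilon$ small, and then $\delta$ small. Interpolating $X_{s-1}$ between $X_s$ and $\|W\|$, we obtain

$$
\big(\mathcal E_s+\theta\varepsilon^{-1}\mathcal I_s\big)'\le-c_0\varepsilon^{-1}X_s^2+C_\varepsilon\|W\|^2 .
$$

For $L=L(\varepsilon)$ large, the functional $\mathcal F=\mathcal E_s+\theta\varepsilon^{-1}\mathcal I_s+L\mathcal H$ is equivalent to $\|(W,e)\|_{H^s}^2$. By (3.5), it satisfies $\mathcal F'\le-C_\varepsilon^{-1}\mathcal F$. For sufficiently small initial data the a priori bound therefore persists, and the solution is global and decays exponentially. ∎

## 4. Concluding remarks

The results cover every smooth pressure law with $p'>0$, and in particular both the isothermal and the isentropic models. Their scope is limited in the following ways.

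1. The device must be large. The threshold $\varepsilon_0$ depends on $\tau$ and on the data, and nothing is asserted for $\tau=\infty$. There is thus no conflict with [23].
2. The threshold also depends on $m$. Any prescribed finite regularity is reached for small $\varepsilon$, but we do not claim $C^\infty$ regularity for a fixed $\varepsilon$.
3. Contacts and walls are separate components of the boundary, and the velocity potential is prescribed on the contacts. Corners, and contacts with prescribed electric potential, are not treated.
4. Part 1 of Theorem 1.2 applies to every entropy solution within the stated bounds, but does not assert that such solutions exist for arbitrary initial data. Global existence near the steady flow is proved only when there is no boundary. Dynamical stability in the presence of contacts is not addressed.
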